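# The largest Higgs mass from General Flavour Violation in a stable vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far flavour violation in the up-squark sector can raise the MSSM Higgs mass when the stops have mass $m$ and the first two generations are no heavier than $M$. We first show that the tree-level potential is unbounded from below unless $|T_{23}|^2+|T_{32}|^2\le Y_t^2(m_{\tilde c_L}^2+m_{\tilde c_R}^2)$. This excludes the best flavour-violating point known so far. For zero stop mixing and no LL or RR mixing with the third generation, we then find the exact one-loop maximum over all complex trilinear matrices and all masses of the first two generations. It is reached at $|T_{23}|=|T_{32}|=Y_tM$, where the electroweak vacuum can be the global minimum. For $M\gg m$ the Higgs mass there equals that of unmixed stops of mass $M$, and we prove that no other up-squark soft terms do better, up to corrections of order $m^2/M^2$. We also compute the two-loop strong correction at this point in closed form.

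## 1 Introduction

The Higgs boson observed at the LHC [1] is much heavier than the tree-level prediction of the Minimal Supersymmetric Standard Model (MSSM). If flavour is conserved, the difference has to come from heavy stops or from large stop mixing [2]. With General Flavour Violation (GFV), the trilinear couplings between the stops and the other up-squarks offer a third source [3].

Kowalska [4] found that this source is strongest for an inverted hierarchy [5], in which the first two generations are much heavier than the stops. For benchmark points with zero stop mixing she obtained an enhancement of 13–14 GeV. Brignole [6] corrected the analytical formula for split masses and studied its extrema in three couplings. His best flavour-violating point exceeds maximal stop mixing once the mass ratio is above about 3. He also noticed that scharm exchange can cancel the Higgs–stop quartic coupling. Two-loop effects were evaluated numerically in Ref. [7] and can amount to several GeV, and the highest powers of the trilinear couplings were resummed in Ref. [8].

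These studies do not give the largest possible enhancement. They vary a few entries of the soft matrices, and vacuum stability is tested either point by point or with the single-entry bounds of Casas and Dimopoulos [9].

In this paper we solve the maximisation problem with stability included. The main result is the sharp bound (4.3), together with its extensions (4.4) and (4.5) to arbitrary stop mixing and arbitrary soft masses. Two facts make this possible. A new stability condition limits the two chiralities jointly, and a comparison of loop integrands reduces any spectrum of the first two generations to a single mass.

Sec. 2 gives the one-loop correction and Sec. 3 the stability conditions. We derive the maximum in Sec. 4, discuss higher orders in Sec. 5 and conclude in Sec. 6. The longer calculations are in the appendices.

## 2 The Higgs boson mass for arbitrary up-squark soft terms

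We begin with the notation. We take $\tan\beta>1$, keep only the top Yukawa coupling and set $T_d=T_e=0$. The superpotential is

$$W=Y_t(H_u^0t_L-H_u^+b_L)\,t^c+\mu(H_u^+H_d^--H_u^0H_d^0),$$

and the soft potential contains $H_u^0\,\tilde u_R^\dagger T_u\tilde u_L+\text{h.c.}$ Along the light Higgs direction, with $h=Y_tH_u^0$, the mass matrix of $\Phi=(\tilde u_L,\tilde u_R)$ is

$$\mathcal M^2(h)=\begin{pmatrix}\mathbf m_L^2+|h|^2\Pi&h^*X^\dagger\\ hX&\mathbf m_R^2+|h|^2\Pi\end{pmatrix},\qquad X=\frac{T_u}{Y_t}-\mu^*\cot\beta\;\Pi ,\tag{2.1}$$

where $\Pi=\mathrm{diag}(0,0,1)$. The matrices $\mathbf m_{L,R}^2$ are positive definite. They include the D-term shifts of the electroweak vacuum, which we keep in Sec. 3 and neglect in the loops. We separate the first two generations from the third:

$$\mathbf m_{L,R}^2=\begin{pmatrix}M_{L,R}^2&n_{L,R}\\ n_{L,R}^\dagger&m_{L,R}^2\end{pmatrix},\qquad X=\begin{pmatrix}Z&p\\ q^\dagger&X_t\end{pmatrix}.\tag{2.2}$$

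The complex two-vectors $p$ and $q$ couple $\tilde t_L$ and $\tilde t_R$, respectively, to the first two generations. Throughout, $m_{L,R}\le m$, the eigenvalues of $M_{L,R}^2$ are at most $M^2$, and $x=m^2/M^2\le1$.

The one-loop potential [10] can be written as

$$V_1=\frac{3}{16\pi^2}\int_0^\infty s\,ds\left[\ln\det(s+\mathcal M^2)-2\ln(s+|h|^2)\right].$$

Let $F(s)$ be the coefficient of $|h|^4$ in $\ln\det(s+\mathcal M^2)$. Two unmixed stops of mass $m$ give $F=-G^2$, with $G=1/(s+m^2)$. Relative to that case, in the decoupling limit and at leading order in $v\simeq174$ GeV over the squark masses,

$$\Delta m_h^2=\frac{3m_t^4}{4\pi^2v^2}\,\Delta,\qquad \Delta=\int_0^\infty s\,ds\,\left[F+G^2\right].\tag{2.3}$$

Maximal stop mixing corresponds to $\Delta=3$.

As we show in Sec. 3, stability requires $Z=0$. In that case Appendix A gives

$$F=k_Lk_R-\tfrac12(k_L+k_R-w)^2=-\tfrac12(k_L-w)^2-\tfrac12(k_R-w)^2+\tfrac12w^2,\tag{2.4}$$

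where $k_{L,R}=G_{L,R}\,\kappa_{L,R}$, $w=G_LG_R|\xi|^2$ and

$$\begin{aligned}
&G_{L,R}^{-1}=s+m_{L,R}^2-n_{L,R}^\dagger(s+M_{L,R}^2)^{-1}n_{L,R},\\
&\kappa_L=1-p^\dagger(s+M_R^2)^{-1}p,\qquad \kappa_R=1-q^\dagger(s+M_L^2)^{-1}q,\\
&\xi=X_t-q^\dagger(s+M_L^2)^{-1}n_L-n_R^\dagger(s+M_R^2)^{-1}p .
\end{aligned}\tag{2.5}$$

The functions $\kappa_{L,R}(s)$ are the Higgs–stop quartic couplings, in units of $Y_t^2$, once exchange of the other squarks is included.

We call the soft masses *aligned* if $n_L=n_R=0$ and $m_L=m_R=m$. The blocks $M_{L,R}^2$ remain arbitrary. For aligned masses,

$$\Delta=\int_0^\infty s\,ds\,G^2\left[1-\tfrac12R_L^2-\tfrac12R_R^2+\tfrac12|X_t|^4G^2\right],\qquad R_{L,R}=\kappa_{L,R}-|X_t|^2G .\tag{2.6}$$

If $X_t=0$ and $Z\neq0$, the right-hand side is an upper bound on $\Delta$ (Appendix A).

When only squarks of mass $M$ are exchanged, $\kappa_{L,R}=1-a_{L,R}M^2/(s+M^2)$, with $a_L=|p|^2/M^2$ and $a_R=|q|^2/M^2$. Eq. (2.6) then reduces to the result of Ref. [6]:

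$$\Delta=\tau-\frac{\tau^2}{12}+\sum_{i=L,R}\left[a_i(f_1-\tau f_3)-\tfrac12a_i^2f_2\right],\qquad\tau=\frac{|X_t|^2}{m^2}.\tag{2.7}$$

With $L=\ln(1/x)$, the loop functions are

$$\begin{aligned}
f_1&=\int_0^\infty\!\frac{s\,ds}{(s+x)^2(s+1)}=\frac{L}{(1-x)^2}-\frac1{1-x},\\
f_2&=\int_0^\infty\!\frac{s\,ds}{(s+x)^2(s+1)^2}=\frac{(1+x)L}{(1-x)^3}-\frac2{(1-x)^2},\\
f_3&=\int_0^\infty\!\frac{s\,ds}{(s+1)^3(1+xs)}=\frac{1+x}{2(1-x)^2}-\frac{xL}{(1-x)^3}.
\end{aligned}\tag{2.8}$$

All three are positive and decrease with $x$. They satisfy $f_3<\tfrac12$ and $f_1-f_2=2f_3$. The flavour-violating optimum of Ref. [6] is $\tau=0$, $a_L=a_R=f_1/f_2$, where

$$\Delta=\Delta_*\equiv f_1^2/f_2 .$$

## 3 Limits on the trilinear couplings from vacuum stability

We now write the full tree-level potential in a form that yields both a necessary and a sufficient condition.

Use $SU(2)$ to set $H_u^+=0$, and let $D_0^a$ be the D-terms in the electroweak vacuum. In the identity

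$$\tfrac12D^2=\tfrac12(D-D_0)^2+D_0\!\cdot\!D-\tfrac12D_0^2,$$

the middle term gives each scalar its usual D-term mass. The minimisation conditions then turn the Higgs mass terms into

$$m_A^2|\chi|^2+(m_A^2s_\beta^2-m_W^2\cos2\beta)|H_d^-|^2,\qquad\chi=c_\beta H_u^0-s_\beta H_d^{0*}.$$

In the cross term of $|F_{H_u^0}|^2=|Y_t\tilde t_R^\dagger\tilde t_L-\mu H_d^0|^2$ we eliminate $H_d^0$ in favour of $\chi$. Completing the squares gives the exact expression

$$\begin{aligned}
V-V_{\rm EW}={}&\Phi^\dagger\mathcal M^2(h)\Phi+\left|Y_t\tilde t_R^\dagger\tilde t_L+\mu\chi^*/s_\beta\right|^2+\left|Y_t\tilde t_R^\dagger\tilde b_L-\mu H_d^-\right|^2\\
&+\left(m_A^2-|\mu|^2/s_\beta^2\right)|\chi|^2+\left(m_A^2s_\beta^2-|\mu|^2-m_W^2\cos2\beta\right)|H_d^-|^2\\
&+\tfrac12\textstyle\sum_a(D^a-D^a_0)^2+V_{\tilde f}.
\end{aligned}\tag{3.1}$$

Here $V_{\tilde f}\ge0$ contains the mass terms of the down-squarks and sleptons, which we take to be non-tachyonic. We also define the largest eigenvalues

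$$\delta_p=\lambda_{\max}(pp^\dagger-M_R^2),\qquad\delta_q=\lambda_{\max}(qq^\dagger-M_L^2).$$

**Necessary condition.** *For any soft masses, $X_t$, $\mu$ and $m_A$, the potential is bounded from below only if*

$$Z=0\qquad\text{and}\qquad\delta_p+\delta_q\le0 .\tag{3.2}$$

To prove this, take $H_u^0=\phi s_\beta$ and $H_d^0=\phi c_\beta$. Put all up-squarks in the same colour, with

$$|\tilde u_L|^2=|\tilde u_R|^2=\varrho^2\equiv(\phi^2-v^2)|\cos2\beta|,$$

and set the other fields to zero. Then $\chi=0$ and $D^a=D_0^a$ for every generator, so

$$V-V_{\rm EW}=\Phi^\dagger\mathcal M^2\Phi+Y_t^2|\tilde t_R^\dagger\tilde t_L|^2 .$$

Let the first two flavour components of $\tilde u_{L,R}$ point along unit vectors $e_{L,R}$, and send $\phi\to\infty$. The ratio $\varrho/h$ tends to a constant $\gamma$.

If $Z\ne0$, set the stops to zero. The term $2h\varrho^2\,\mathrm{Re}(e_R^\dagger Ze_L)$ dominates and can be made negative.

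If $Z=0$, hold the stops at the finite values $\tilde t_L=-\gamma\,p^\dagger e_R$ and $\tilde t_R=-\gamma\,q^\dagger e_L$. The terms containing $X_t$ or $n_{L,R}$ are $O(\phi)$ and the quartic term is $O(1)$. Hence

$$V=\varrho^2\left[e_L^\dagger(M_L^2-qq^\dagger)e_L+e_R^\dagger(M_R^2-pp^\dagger)e_R\right]+O(\phi).$$

The minimum of the bracket is $-(\delta_p+\delta_q)$, which proves (3.2).

**Sufficient condition.** *If $Z=X_t=0$, $n_{L,R}=0$, $\delta_p\le0$, $\delta_q\le0$ and $|\mu|\le m_A\sin\beta$, the electroweak vacuum is a global minimum.*

Indeed, with $\perp$ denoting the first two generations,

$$\begin{aligned}
\Phi^\dagger\mathcal M^2\Phi={}&|h\tilde t_L+p^\dagger\tilde u_R^\perp|^2+|h^*\tilde t_R+q^\dagger\tilde u_L^\perp|^2+m_L^2|\tilde t_L|^2+m_R^2|\tilde t_R|^2\\
&+\tilde u_R^{\perp\dagger}(M_R^2-pp^\dagger)\tilde u_R^\perp+\tilde u_L^{\perp\dagger}(M_L^2-qq^\dagger)\tilde u_L^\perp ,
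\end{aligned}\tag{3.3}$$

so every term of (3.1) is non-negative. Under these assumptions the two conditions coincide whenever $\delta_p=\delta_q$.

For stop–scharm couplings, (3.2) implies

$$|T_{23}|^2+|T_{32}|^2\le Y_t^2\,(m_{\tilde c_L}^2+m_{\tilde c_R}^2).\tag{3.4}$$

The requirement $Z=0$ is the $Y_c\to0$ limit of the bounds in Ref. [9]. The device of holding one field finite along a runaway direction also comes from there. Their bound on the stop–scharm entries, however, is $a_{L,R}\le1+x+(m_{H_u}^2+|\mu|^2)/M^2$ for each entry separately, and it weakens as $m_A$ grows. Eq. (3.4) gives $a_L+a_R\le2$ for every $m_A$.

Since $f_1/f_2>1$, the optimum of Ref. [6] has a potential that is unbounded from below for every mass ratio. A small $Y_c$ would lift the direction only at fields of order $M/Y_c$, leaving a deep colour-breaking minimum.

## 4 The maximal enhancement

We first reduce a general spectrum to Eq. (2.7).

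The quantity $1-\kappa_L(s)$ is the largest eigenvalue of $(s+M_R^2)^{-1/2}pp^\dagger(s+M_R^2)^{-1/2}$. We have $pp^\dagger\le M_R^2+\delta_p$, and for $s>\delta_p$ the ratio $(b+\delta_p)/(b+s)$ increases with $b$. Therefore

$$\kappa_L(s)\ge\frac{s-\delta_p}{s+M^2}\qquad\text{for }s\ge0,\ s>\delta_p,\tag{4.1}$$

and likewise for $\kappa_R$ with $\delta_q$.

**Reduction to one mass.** *For aligned masses there exist $a_L\in[0,1+\delta_p/M^2]$ and $a_R\in[0,1+\delta_q/M^2]$ such that (2.6) does not exceed (2.7).*

The function $R_L(s)$ is non-decreasing and tends to 1. Let $s_0\ge0$ be the first point at which $R_L\ge0$. Define

$$\hat\kappa=1-\frac{a_LM^2}{s+M^2},\qquad\hat R=\hat\kappa-|X_t|^2G,$$

and fix $a_L$ by $\hat\kappa(s_0)=\kappa_L(s_0)$. In terms of the eigenvalues $b_i\le M^2$ of $M_R^2$,

$$(s+M^2)(1-\kappa_L)=\sum_i|p_i|^2\,\frac{s+M^2}{s+b_i},$$

which is non-increasing in $s$. Thus $\kappa_L\le\hat\kappa$ below $s_0$ and $\kappa_L\ge\hat\kappa$ above it.

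The function $\hat R$ is also non-decreasing and equals $R_L$ at $s_0$. It follows that $R_L\le\hat R\le0$ below $s_0$, and $R_L\ge\hat R\ge0$ above it. So $\hat R^2\le R_L^2$ at every loop momentum, and the replacement can only raise (2.6).

It remains to bound $a_LM^2=(s_0+M^2)(1-\kappa_L(s_0))$. If $s_0>\delta_p$, Eq. (4.1) bounds it by $M^2+\delta_p$. If $s_0\le\delta_p$, the same bound follows from $\kappa_L(s_0)\ge0$. The right-handed term is treated in the same way, which completes the proof.

Stability now gives $a\equiv\frac12(a_L+a_R)\le1$. Since (2.7) is concave in each $a_i$,

$$\Delta\le\tau-\frac{\tau^2}{12}+2a(f_1-\tau f_3)-a^2f_2,\qquad0\le a\le1.\tag{4.2}$$

**Case 1: Aligned masses and $X_t=0$.**

Because $f_1>f_2$, the right-hand side of (4.2) increases on $0\le a\le1$. Hence, *for every complex $T_u$ with $X_t=0$ and every $M_{L,R}^2\le M^2$, a potential bounded from below requires*

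$$\boxed{\;\Delta\le\Delta_s\equiv2f_1-f_2=\frac{1-3x}{(1-x)^3}\ln\frac1x+\frac{2x}{(1-x)^2}\;}\tag{4.3}$$

Equality needs $a_L=a_R=1$ and no loss in the reduction, that is, $\kappa_L=\kappa_R=s/(s+M^2)$. So $p$ and $q$ must have length $M$ and point along squarks of mass $M$. An example is

$$|T_{23}|=|T_{32}|=Y_tM,\qquad\text{or}\qquad|(\delta^u_{23})_{LR}|=|(\delta^u_{32})_{LR}|=m_t/m$$

in the notation of Ref. [4]. This texture has $\delta_p=\delta_q=0$, so its electroweak vacuum is a global minimum whenever $|\mu|\le m_A\sin\beta$. The bound (4.3) is therefore sharp.

For a large hierarchy, $\Delta_s=\ln(M^2/m^2)+2x+O(x^2\ln x)$. The reason is simple. As $m\to0$, each of the pairs $(\tilde t_L,\tilde c_R)$ and $(\tilde t_R,\tilde c_L)$ has, up to phases, the mass matrix

$$\begin{pmatrix}h^2&hM\\hM&M^2\end{pmatrix},$$

with eigenvalues $0$ and $M^2+h^2$. The light states do not feel the Higgs field, and the heavy ones act as unmixed stops of mass $M$. The optimum is thus the point at which the cancellation noticed in Ref. [6] is exact for both stops.

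The argument also controls departures from stability. If $\delta_p+\delta_q\le2\eta M^2$ with $\eta\ge0$, then $a\le1+\eta$, and concavity gives $\Delta\le\Delta_s+4f_3\eta\le\Delta_s+2\eta$. Small shifts of the stability boundary, for instance from loops, therefore have a small effect.

With no stability requirement at all, the reduction gives $\Delta\le\Delta_*$ for any $Z$. The point of Ref. [6] is thus the global maximum at $X_t=0$ when stability is ignored, and stability costs exactly $\Delta_*-\Delta_s=4f_3^2/f_2$.

**Case 2: Aligned masses and arbitrary $X_t$.**

The maximum of (4.2) over $\tau$ lies at $\tau=6(1-2af_3)$ and equals

$$g(a)=2af_1-a^2f_2+3(1-2af_3)^2 .$$

An interior maximum of this quadratic would need $g'(0)>0$ and $g'(1)<0$. From $f_1-f_2=2f_3$ we obtain

$$g'(0)=2(f_2-4f_3),\qquad g'(1)=8f_3(3f_3-1).$$

Monotonicity of the loop functions rules this out in each of three ranges:

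- For $x\le\frac19$, we have $f_3\ge f_3(\frac19)>0.35$, so $g'(1)>0$.
- For $\frac19\le x\le\frac14$, we have $f_2\le f_2(\frac19)<0.95$ and $4f_3\ge4f_3(\frac14)>1.15$, so $g'(0)<0$.
- For $\frac14\le x\le1$, we have $f_2\le f_2(\frac14)<0.56$ and $4f_3\ge4f_3(1)=\frac23$, so $g'(0)<0$.

The maximum is therefore at an endpoint, and *for every complex $T_u$ with a potential bounded from below,*

$$\Delta\le\max\left\{3,\ \Delta_s+3(1-2f_3)^2\right\}.\tag{4.4}$$

Table 1 lists some values. For $M/m\ge4.3$ the stable texture of Case 1 exceeds maximal stop mixing. In that range stop mixing can add less than $0.12$ to $\Delta$.

| $M/m$ | 1 | 2 | 4 | 6.6 | 10 |
|---|---|---|---|---|---|
| Stable maximum at $X_t=0$, Eq. (4.3) | 0.83 | 1.71 | 2.88 | 3.82 | 4.62 |
| Upper bound for any $X_t$, Eq. (4.4) | 3 | 3 | 3.01 | 3.86 | 4.64 |
| $\Delta_*$ of Ref. [6] (unstable) | 1.50 | 2.32 | 3.35 | 4.20 | 4.94 |

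*Table 1: Values of the closed formulae. The ratio 6.6 is that of benchmark BP4 in Ref. [4].*

**Case 3: Arbitrary LL and RR mixing and unequal stop masses.**

Fix $0<c\le1$ and let the eigenvalues of $M_{L,R}^2$ lie in $[cM^2,M^2]$. Let $n_{L,R}$, $T_u$ and $m_{L,R}\le m$ be arbitrary. In Appendix B we prove that *there are constants $C,x_0>0$, depending only on $c$, such that a potential bounded from below requires*

$$\Delta\le\Delta_s+Cx\qquad\text{for }x<x_0 .\tag{4.5}$$

Together with Case 1, this fixes the supremum over all up-squark soft terms with an inverted hierarchy:

$$\sup\Delta=\ln\frac{M^2}{m^2}+O\!\left(\frac{m^2}{M^2}\right).\tag{4.6}$$

## 5 Effects beyond one loop

The optimum involves both a large logarithm and large trilinear couplings, so we should check that higher orders preserve it. In this section we neglect the electroweak gauge couplings in loops and take the gluino, higgsinos and heavy scalars near $M\gg m$.

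At the optimum, we match onto the Standard Model (SM) plus the light third-generation squarks at the scale $Q=M$. For $V=\lambda|H|^4$, Appendix C gives

$$\Delta\lambda=\frac{3y_t^4}{16\pi^2}\left[\frac{2m^2}{M^2}+\frac{2\alpha_s}{3\pi}\,K(z)\right],\qquad z=\frac{|M_3|^2}{M^2},\tag{5.1}$$

$$K(z)=\frac{\pi^2}3-\frac52-2\,\mathrm{Li}_2(1-z)+2z(1-\ln z)+\ln^2z-\ln z .\tag{5.2}$$

Here $y_t$ is the $\overline{\rm MS}$ coupling of the low-energy theory and the soft terms are $\overline{\rm DR}$ parameters. We have dropped $O(x^2)$ at one loop and $O(x)$ at two loops, and we have not computed the $O(y_t^6)$ term.

The two-loop term contains neither powers nor logarithms of $M/m$. For $z=1$ and $\alpha_s=0.08$ it changes $\Delta$ by only $0.05$.

Power counting shows how the logarithms are resummed. Below $M$ the Higgs–stop couplings vanish at tree level, because $\kappa_{L,R}(0)=X_t=0$. With the gluino and higgsinos removed, one-loop running does not regenerate them. They arise only from loop matching and two-loop running, and they enter the one- and two-loop beta function of $\lambda$ at least quadratically.

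Through next-to-leading logarithms, $\lambda$ therefore obeys its SM equation, and the stops act only through their QCD effect on the running of $g_3$ and $y_t$. Logarithmic differences from the theory with unmixed stops at $M$ begin at three loops. That theory gives $m_h\simeq125$ GeV for $M$ of order 10 TeV at large $\tan\beta$ [11]. Up to finite matching terms, the same holds here with light stops, provided $m$ and $X_t$ are understood as low-energy values.

The texture is also preserved by Yukawa running above $M$. With $t=\ln Q$ and $Z=0$, the one-loop equations [12] give

$$16\pi^2\dot p=2Y_t^2p,\qquad16\pi^2\dot q=Y_t^2q .$$

The Yukawa terms in $16\pi^2\dot M_R^2$ and $16\pi^2\dot M_L^2$ are $4Y_t^2pp^\dagger$ and $2Y_t^2qq^\dagger$, so they cancel in the combinations

$$16\pi^2\frac{d}{dt}(M_R^2-pp^\dagger)=16\pi^2\frac{d}{dt}(M_L^2-qq^\dagger)=-\frac{32}3g_3^2|M_3|^2\,\mathbb 1 .\tag{5.3}$$

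A model that has $\delta_p=\delta_q=0$ at a high scale moves away from it only through gaugino masses, and towards the stable side. This boundary condition is the known relation between soft masses and A-terms generated by Kähler operators [13]. Keeping the stops and the weak scale light still requires tuning, since $T_{23}$ and $T_{32}$ feed into their running.

## 6 Conclusions

We have found the largest one-loop Higgs mass that up-squark flavour violation allows in a stable vacuum. For aligned masses and zero stop mixing it is given exactly by Eq. (4.3), and it is reached at $|T_{23}|=|T_{32}|=Y_tM$. Stop mixing is controlled by Eq. (4.4), and for a large hierarchy general soft masses can add only power corrections.

The 13–14 GeV of Ref. [4] is thus a feature of the spectra chosen there. The maximal shift of $m_h^2$ grows as $\ln(M^2/m^2)$, and it brings light stops up to the level of unmixed stops of mass $M$.

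Our stability statements concern the tree-level potential with only the top Yukawa coupling. Metastable vacua [14] are covered only by the bound $\Delta\le\Delta_*$ for aligned masses and $X_t=0$. We do not claim that Eq. (4.4) is attained, and we have not evaluated the constants in Eq. (4.5). Finally, we have not imposed flavour data or the CKM renormalisation criterion used in Ref. [4]. These cannot weaken the upper bounds, but they may restrict the optimal texture.

## A Derivation of the one-loop formulae

For $Z=0$, the block of $s+\mathcal M^2$ belonging to the first two generations does not depend on $h$. Its Schur complement, in the basis $(\tilde t_L,\tilde t_R)$, is

$$\begin{pmatrix}G_L^{-1}+|h|^2\kappa_L&h^*\xi^*\\h\xi&G_R^{-1}+|h|^2\kappa_R\end{pmatrix}.$$

Up to a factor independent of $h$, the determinant is $1+|h|^2(k_L+k_R-w)+|h|^4k_Lk_R$. Expanding its logarithm gives (2.4).

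For aligned masses and any $Z$, define $N=(s+\mathbf m_R^2)^{-1/2}X(s+\mathbf m_L^2)^{-1/2}$. Expanding the trace of the logarithm gives

$$F=-G^2+G\left[(N^\dagger N)_{33}+(NN^\dagger)_{33}\right]-\tfrac12\mathrm{tr}(N^\dagger N)^2 .$$

Only the last term contains $Z$. Denote the blocks of $N$ by hats. At $X_t=0$,

$$\mathrm{tr}(N^\dagger N)^2=|\hat p|^4+2|\hat Z^\dagger\hat p|^2+\mathrm{tr}(\hat Z^\dagger\hat Z+\hat q\hat q^\dagger)^2\ge|\hat p|^4+|\hat q|^4 .$$

A non-zero $Z$ can therefore only lower $\Delta$ in this case.

## B Proof of the bound for general soft masses

Set $M=1$ and $\sigma=\min(s,1)$. Below, $C$ denotes positive constants that depend only on $c$.

Since $\delta_p,\delta_q\ge-1$, Eq. (3.2) gives $\delta_p,\delta_q\le1$, and hence $|p|^2,|q|^2\le2$. Positivity of $\mathbf m_{L,R}^2$ gives $|n_{L,R}|^2\le x$ and $0<\bar m_i^2\equiv G_i^{-1}(0)\le x$. From (2.5) we then have, for $i=L,R$,

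$$\begin{gathered}
s+\bar m_i^2\le G_i^{-1}\le\min(s+x,\ \bar m_i^2+Cs),\\
0\le\kappa_i(s)-\kappa_i(0)\le C\sigma,\qquad|\xi(s)-\xi(0)|\le C\sqrt x\,\sigma .
\end{gathered}$$

Because $w\ge0$, replacing $\kappa_i$ by $\max(\kappa_i,0)$ does not lower $F$ in (2.4), and we make this replacement. Eq. (4.1) then holds for all $s\ge0$, so (3.2) gives $\kappa_L+\kappa_R\ge2s/(s+1)$. Define

$$\bar\kappa=\max_i\kappa_i(0),\qquad\bar m=\max_i\bar m_i,\qquad\bar\tau=|\xi(0)|^2/\bar m^2 .$$

Then $\kappa_i\le\bar\kappa+C\sigma$, and

$$\kappa_L^2+\kappa_R^2\ge\max\left\{\bar\kappa^2,\ \frac{2s^2}{(s+1)^2}\right\}.\tag{B.1}$$

For $s<\bar m^2$ we use $F\le k_Lk_R\le(\bar\kappa+Cx)^2/(s\bar m^2)$. This region contributes at most $2\bar\kappa^2+Cx$ to $\int sF\,ds$.

For $s>\bar m^2$ we write $F=w(k_L+k_R)-\frac12w^2-\frac12(k_L^2+k_R^2)$ and estimate the three terms in turn.

1. We have $w\le C(\bar\tau\bar m^2+x\sigma^2)/s^2$ and $k_L+k_R\le C(\bar\kappa+\sigma)/s$. The first term contributes at most $C\bar\tau\,[\bar\kappa+x\ln(e/x)]+Cx$.

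2. On $\bar m^2<s<2\bar m^2$ we have $w\ge(\bar\tau/C-Cx)/\bar m^2$. The second term therefore contributes at most $-\bar\tau^2/C+Cx$. Maximising over $\bar\tau$, the first two terms together give at most $C\bar\kappa^2+Cx$.

3. In the third term we use $G_i\ge G$. We drop the range $s<x$, apply the first bound of (B.1) on $x<s<\sqrt x$, and apply the second on $s>\sqrt x$.

Adding these estimates gives

$$\Delta\le\int_0^\infty\! sG^2\left[1-\frac{s^2}{(s+1)^2}\right]ds+\int_0^{\sqrt x}\!\frac{s^3G^2\,ds}{(s+1)^2}-\frac{\bar\kappa^2}2\int_x^{\sqrt x}\!sG^2\,ds+C\bar\kappa^2+Cx .$$

The first integral is $\Delta_s$, the second is at most $x/2$, and the third is at least $\frac18\ln(1/x)$. Hence

$$\Delta\le\Delta_s+Cx+\bar\kappa^2\left[C-\tfrac1{16}\ln(1/x)\right].$$

The bracket is negative for small enough $x$, which proves (4.5).

## C Derivation of the two-loop correction

Set $M=Q=1$ and $m=0$, and write $T=|h|^2$, $S=1+T$, $\ell=\ln T$ and $\zeta=\ln z$. We use the functions of Ref. [15]: $J(y)=y(\ln y-1)$, the two-loop vacuum integral $I$, and

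$$f(y_1,y_2,y_3)=J(y_1)J(y_2)-J(y_1)J(y_3)-J(y_2)J(y_3)+(y_1+y_2-y_3)I(y_1,y_2,y_3).$$

The strong part of the $\overline{\rm DR}$ two-loop potential [15] is $8g_3^2\,\mathcal V/(16\pi^2)^2$, with

$$\begin{aligned}
\mathcal V={}&J(T)^2-2TI(T,T,0)+\sum_i\left[\tfrac14J(y_i)^2+y_iI(y_i,y_i,0)\right]\\
&+\tfrac14\sum_{ij}|\Gamma_{ij}|^2J(y_i)J(y_j)+\sum_i\left[\omega_if(T,z,y_i)+(1-\omega_i)f(0,z,y_i)\right].
\end{aligned}$$

Here $y_i$ are the squared squark masses, $\omega_i$ their stop fractions, and $\Gamma$ is $\mathrm{diag}(\mathbb 1,-\mathbb 1)$ rotated to the mass basis. The chirality-flipping gluino term is absent because no eigenstate contains both $\tilde t_L$ and $\tilde t_R$.

There are two states with $(y,\omega)=(S,T/S)$ and two with $(y,\omega)=(0,1/S)$. Up to a constant,

$$\begin{aligned}
\mathcal V={}&\left[J(T)^2-2TI(T,T,0)\right]+\left[\left(1-\frac{2T}{S^2}\right)J(S)^2+2SI(S,S,0)\right]\\
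&+2f(0,z,S)+\frac{2T}S\left[f(T,z,S)-f(0,z,S)\right]+\frac2S\left[f(T,z,0)-f(0,z,0)\right].
\end{aligned}$$

We need the following results from Ref. [15], where $J=J(y)$, $J'=J(y')$ and $I_0=I(0,y,y')$:

$$I_0=(y'-y)\left[\mathrm{Li}_2(1-y'/y)+\tfrac12\ln^2y\right]-y'\ln y\ln y'+2y\ln y+2y'\ln y'-\tfrac52(y+y'),$$

$$\begin{aligned}
I(T,y,y')=I_0+\frac{T}{(y-y')^2}\Big[&-(y+y')I_0-2JJ'+(3y-y')J+(3y'-y)J'\\
&-(y+y')^2+(y-y')(J'-J)\,\ell\Big]+\dots
\end{aligned}$$

The first two brackets of $\mathcal V$ have $T^2$ coefficients $3\ell^2-10\ell+11$ and $3$. With $\Lambda=\mathrm{Li}_2(1-z)$, the remaining pieces are

$$\begin{aligned}
f(0,z,S)\big|_{T^2}&=z-z\zeta+\Lambda,\\
f(T,z,S)-f(0,z,S)&=T\,(2z\zeta-3z-2-2\Lambda)+\dots,\\
f(T,z,0)-f(0,z,0)&=Tz(2\zeta-3)+T^2\left[(\tfrac32-\zeta)\ell+\tfrac12\zeta^2+\tfrac12\zeta+\tfrac{\pi^2}6-\tfrac94\right]+\dots
\end{aligned}$$

Their sum is

$$\mathcal V\big|_{T^2}=3\ell^2-(7+2\zeta)\ell+\tfrac{11}2+\tfrac{\pi^2}3-2\Lambda+2z(1-\zeta)+\zeta^2+\zeta .$$

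The $T^2$ term of the one-loop potential is $-\frac3{16\pi^2}T^2(\ell-\frac32)$. We express it through the low-energy Yukawa coupling. For massless stops, Eqs. (22)–(24) of Ref. [16] give

$$Y_t\sin\beta=y_t\left[1-\frac43\,\frac{g_3^2}{16\pi^2}\left(\zeta-\frac12\right)\right].$$

This adds $(2\zeta-1)(\ell-1)$ to $\mathcal V|_{T^2}$.

Finally we subtract the $\overline{\rm MS}$ result of the low-energy theory. The light squark masses do not depend on $h$, so this is the SM expression $3\ell^2-8\ell+9$ [17]. All terms containing $\ell$ cancel, as they must, and the remainder is $K(z)$ of Eq. (5.2). The same steps applied to unmixed stops with $z=1$ give zero, in agreement with Ref. [16].
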